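\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Mer}{\mathscr M}
\newcommand{\ii}{\mathrm i}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
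\newcommand{\Kum}{{}_1F_1}
\newcommand{\Gau}{{}_2F_1}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Spinors and hypergeometric functions of a matrix argument]{Spinors and the Hypergeometric Functions\\ $\Kum$ and $\Gau$ of a Matrix Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muirhead's systems for the hypergeometric functions $\Kum$ and $\Gau$ of a real symmetric $(m\times m)$-matrix have rank $2^m$. We show that, outside finitely many hyperplanes of parameters, they are half-spin representations of explicit orthogonal connections of rank $2m+2$. The square of either function is then a determinant of size $m+1$ whose entries are one-dimensional integrals of classical hypergeometric functions. For generic parameters, we determine the differential Galois group and all algebraic relations among the derivatives of these functions.
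\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Hypergeometric functions of a real symmetric $(m\times m)$-matrix $X$ go back to Herz~\cite{Her55}. Constantine~\cite{Con63} expanded them in the zonal polynomials $C_\lambda$, so that the analogues of the functions of Kummer and Gauss read
\begin{equation}\label{eq series}
\Kum(a;c)(X)=\sum_\lambda\frac{(a)_\lambda}{(c)_\lambda}\frac{C_\lambda(X)}{|\lambda|!},\qquad
\Gau(a,b;c)(X)=\sum_\lambda\frac{(a)_\lambda(b)_\lambda}{(c)_\lambda}\frac{C_\lambda(X)}{|\lambda|!}.
\end{equation}
Here $\lambda$ runs over the partitions with at most $m$ parts, and $(a)_\lambda=\prod_i\big(a-\frac{i-1}2\big)_{\lambda_i}$. We write $F$ for either function and speak of the \emph{Kummer case} and the \emph{Gauss case}. In the Kummer case, all conditions involving $b$ are to be ignored.

The corresponding functions of a complex Hermitian matrix are determinants of classical hypergeometric functions~\cite{GR89}. For real matrices, the main tool has been the system of differential equations in the eigenvalues $x_1,\dots,x_m$ found by Muirhead~\cite{Mui70}, whose rank is $2^m$. G\"orlach, Lehn, and Sattelberger~\cite{GLS} studied the ideal $I_m$ of the Weyl algebra $D_m$ that this system defines in the Kummer case, and determined its singular locus. In \cite[Section~6.5]{GLS}, they ask for an intrinsic description of its Weyl closure $W(I_m)$.

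In this article, we give such a description and use it to solve the system. Put
\begin{equation}\label{eq sigma w}
\big(\sigma(t),\,w(t)\big)\coloneqq
\begin{cases}
\big(t,\ t^{c-\frac{m+1}2}e^{-t}\big)&\text{(Kummer)},\\[2pt]
\big(t(1-t),\ t^{c-\frac{m+1}2}(1-t)^{a+b-c}\big)&\text{(Gauss)},
\end{cases}
\end{equation}
and let $p(t)\coloneqq\det(t-X)$. We take the classical equation of Kummer or Gauss with \emph{doubled} parameters, twist it by $w/\sqrt{\sigma p}$, and form its de Rham cohomology in the variable $t$. This is a connection $H$ of rank $2m+2$ in the variables $x_i$. It carries a horizontal quadratic form and a distinguished maximal isotropic subspace. These data define a half-spin connection $S^+$ of rank $2^m$ and a vector $\Omega\in S^+$. Our main result is:

\begin{custom}[Theorem~\ref{thm spin}]
For all parameters, Muirhead's operators annihilate $\Omega$. There is a finite set $E_m\subseteq\Z$ such that the resulting map from Muirhead's system to $S^+$ is an isomorphism whenever none of $2a$, $2b$, $2(c-a)$, $2(c-b)$ lies in $E_m$. In the Kummer case, we then have $W(I_m)=\Ann_{D_m}(\Omega)$.
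\end{custom}

The solution $F$ turns out to be a pure spinor, and the square of a pure spinor is a determinant. To state the resulting formula, we use the one-variable functions
\begin{equation}\label{eq phi}
\phi_j(t)\coloneqq
\begin{cases}
t^j\,\Kum(2a-m+j;\,2c-m+j;\,2t)&\text{(Kummer)},\\
t^j\,\Gau(2a-m+j,\,2b-m+j;\,2c-m+j;\,t)&\text{(Gauss)}.
\end{cases}
\end{equation}
Let $0=x_0<x_1<\dots<x_m$. In the Gauss case, let $x_m<1$ and $x_{m+1}\coloneqq1$. In the Kummer case, let $x_{m+1}\coloneqq\ii\infty$. For $0\le j,k\le m$, set
\begin{equation}\label{eq Phi}
\Phi_{kj}\coloneqq\int_{x_k}^{x_{k+1}}\frac{\phi_j(t)\,w(t)\,dt}{\sqrt{(-1)^{m-k}\sigma(t)p(t)}}.
\end{equation}
The square root is positive just to the right of $x_k$. The path to $\ii\infty$ starts along the real axis and then runs vertically upwards. This integral is taken in Abel's sense, that is, we insert a factor $e^{\ii\varepsilon t}$ and let $\varepsilon\downarrow0$.

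\begin{custom}[Theorem~\ref{thm det}]
Let $\re c>\frac m2$ and $|\re(a+b-c)|<\frac12$. Then
\[
\det\big(\Phi_{kj}\big)_{k,j=0}^m=Z\cdot w(x_1)\cdots w(x_m)\cdot F(X)^2,
\]
where $Z$ is the explicit constant~\eqref{eq Z}. The identity continues meromorphically to all parameters.
\end{custom}

The spinor structure also accounts for all algebraic differential equations satisfied by $F$. The word \emph{generic} refers to the explicit conditions in Definition~\ref{def generic}.

\begin{custom}[Corollaries~\ref{cor galois} and~\ref{cor relations}]
For generic parameters, the differential Galois group of Muirhead's system is the image of $\GSpin_{2m+2}$ in a half-spin representation. The function $F$ and its derivatives generate a field of transcendence degree $\binom{m+1}2+1$ over $\C(x_1,\dots,x_m)$, and the relations among its $2^m$ squarefree derivatives are generated by the quadrics that define pure spinors.
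\end{custom}

\subsection*{Applications and related work.}
The functions~\eqref{eq series} express the distribution of the largest root of a Wishart matrix and the non-null moments of several likelihood ratio statistics, see \cite[Chapters~9--11]{Mui82}. Their numerical evaluation is an old problem. The algorithm of~\cite{KE06} sums over partitions, and the holonomic gradient method of~\cite{HNTT13} integrates a linear system of size $2^m$. Theorem~\ref{thm det} requires $(m+1)^2$ one-dimensional integrals, and these are governed by a linear system of size $2m+2$, see Remark~\ref{rmk hgm}.

The closest earlier formulas that we know of restrict either the matrix or the parameters. Gupta and Richards~\cite{GuR85} gave a Pfaffian formula for scalar matrices. If $-a$ or $2a$ is a positive integer, Kaneko's integrals~\cite{Kan93} and de Bruijn's identity~\cite{dB55} yield Pfaffians whose size grows with $|a|$. For Pfaffians of this kind in random matrix theory, see~\cite{WG14,WKG}. Theorem~\ref{thm det} needs no integrality, and the size of the determinant depends only on~$m$.

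Several of the ideas come from elsewhere. Up to a gauge transformation, Muirhead's equations are null vector equations of conformal field theory at central charge $-2$. This is the central charge of symplectic fermions~\cite{Kau00}, which can be coupled to $\mathrm{SL}_2$-connections, see~\cite{FL24,BGS26}. Our construction is a finite-dimensional version of that picture. The group $\Spin_{2m+2}$ was suggested by the solution of the XX spin chain with boundary fields~\cite{BW99}. The connection $H$ is an Euler transform, as in Katz's middle convolution~\cite{Kat96}. Related skew-symmetric operators and finite rank reductions occur for orthogonal and symplectic ensembles~\cite{AFNM,Wid99}. The proofs do not rely on these works.

\subsection*{Outline.}
Section~\ref{sec tools} collects facts on connections and spinors. In Section~\ref{sec muirhead}, we recall Muirhead's systems and introduce the classical equation with doubled parameters. In Section~\ref{sec H}, we construct $H$ and compute its Galois group. Section~\ref{sec spin} contains the proof of the main result. The determinantal formula is proved in Section~\ref{sec det}, which ends with examples and open problems.

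\section{Connections and spinors}\label{sec tools}
In this section, we fix notation and state the standard results that we use. Throughout, $m\ge1$ and $\kk\coloneqq\C(x_1,\dots,x_m)$. We write $R_m\coloneqq\kk\langle\partial_1,\dots,\partial_m\rangle$ for the rational Weyl algebra. The Weyl closure of a left ideal $I\subseteq D_m$ is $W(I)=R_mI\cap D_m$.

\subsection{Connections}
A \emph{connection} is an $R_m$-module $M$ of finite dimension over $\kk$. We denote the action of $\partial_i$ by $\nabla_i$. For $J\subseteq\{1,\dots,m\}$, we put $\partial_J\coloneqq\prod_{i\in J}\partial_i$, and likewise $\nabla_J$. Let $U$ be a small polydisc on which the connection matrices are regular, to be shrunk when necessary, and let $\Mer$ be its field of meromorphic functions. The \emph{solution space} $\Sol(M)\coloneqq\operatorname{Hom}_{R_m}(M,\Mer)$ has dimension $\dim_\kk M$ over~$\C$.

The \emph{differential Galois group} $G\subseteq\mathrm{GL}(\Sol(M))$ consists of the differential $\kk$-automorphisms of the field generated by the values of the solutions. It is an algebraic group and contains the monodromy. The fixed field of its identity component $G^\circ$ is a finite Galois extension of $\kk$ with group $G/G^\circ$. Every proper $G$-stable subspace of $\Sol(M)$ vanishes on a non-zero submodule of~$M$. We refer to \cite[Chapters~1, 2 and Appendix~D]{vdPS}.

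\subsection{Spinors}
Let $H$ be a vector space of dimension $2n\ge4$ over a field containing $\C$, with a non-degenerate symmetric bilinear form $\langle\,,\rangle$. A \emph{Lagrangian} is an isotropic subspace of dimension~$n$. We fix a Lagrangian $\Lambda$. The Clifford algebra $\Cl(H)$ is defined by $fh+hf=\langle f,h\rangle$. We embed $\bigwedge^2H$ in it by $f\wedge h=\frac12(fh-hf)$. Then, for $f,h,g\in H$,
\begin{equation}\label{eq clifford}
[f\wedge h,g]=\langle h,g\rangle f-\langle f,g\rangle h,\qquad
(f\wedge h)^2=\tfrac14\big(\langle f,h\rangle^2-\langle f,f\rangle\langle h,h\rangle\big).
\end{equation}
The \emph{spinor module} is $S\coloneqq\Cl(H)/\Cl(H)\Lambda$, and $\Omega\in S$ is the class of $1$. Its even and odd parts $S^\pm$ have dimension $2^{n-1}$. We need the following facts, see~\cite{Che54,Pro07}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\Cl(H)=\operatorname{End}(S)$. The ordered squarefree monomials in a basis of any complement of $\Lambda$, applied to $\Omega$, form a basis of $S$.
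\item\label{S2} For every Lagrangian $N$, the space $S/NS$ is a line. It is spanned by $\Omega$ if $N\cap\Lambda=0$. A linear form on $S$ that vanishes on some $NS$ is called a \emph{pure spinor}.
\item\label{S3} An isotropic subspace of dimension $n-1$ lies in exactly two Lagrangians. The dimensions of their intersections with $\Lambda$ have different parity.
\item\label{S4} Over $\C$, the automorphisms of $S$ that preserve $S^\pm$ and normalize $H$ form the group $\GSpin_{2n}=\C^*\cdot\Spin_{2n}$. The group $\Spin_{2n}$ acts irreducibly on $S^+$ and transitively on the non-zero pure spinors in $(S^+)^*$. The cone of these pure spinors has dimension $\binom n2+1$, and its ideal is generated by quadrics.
\end{enumerate}

\begin{lemma}\label{lem trace}
Let $N$ be a Lagrangian complementary to $\Lambda$, and let $\operatorname{pr}\colon H\to\Lambda$ be the projection along $N$. For $\Xi\in\bigwedge^2H$, we have
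\[
\Xi\,\Omega\equiv\tfrac12\tr\big(\operatorname{pr}\circ\ad\Xi|_\Lambda\big)\,\Omega\pmod{NS}.
\]
If $\ad\Xi$ preserves $\Lambda$, the congruence is an equality.
\end{lemma}
\begin{proof}
For $\Xi\in\bigwedge^2\Lambda$, both sides are zero. For $\Xi=f\wedge h$ with $f\in\Lambda$ and $h\in N$, both equal $\frac12\langle f,h\rangle\Omega$. For $\Xi\in\bigwedge^2N$, the trace is zero and $\Xi\,\Omega\in NS$. If $\ad\Xi$ preserves $\Lambda$, then $\Xi$ has no component in $\bigwedge^2N$.
\end{proof}

\section{Muirhead's systems and the doubled equation}\label{sec muirhead}
In this section, we write both of Muirhead's systems in a common form and attach an ordinary differential system of rank two to them. A prime denotes the derivative with respect to $t$.

\subsection{Setup and known results}
With $\sigma$ and $w$ as in~\eqref{eq sigma w}, the function $\eta\coloneqq\sigma w'/w$ is a polynomial of degree at most one. Let $\chi\in\{0,-1\}$ be the coefficient of $t^2$ in $\sigma$. We abbreviate $\sigma_i=\sigma(x_i)$, $\sigma_i'=\sigma'(x_i)$, and $\eta_i=\eta(x_i)$. \emph{Muirhead's operators} are
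\begin{equation}\label{eq g}
g_i\coloneqq\sigma_i\partial_i^2+(\sigma_i'+\eta_i)\partial_i+\frac12\sum_{j\ne i}\frac{\sigma_i\partial_i-\sigma_j\partial_j}{x_i-x_j}-\zeta,\qquad i=1,\dots,m,
\end{equation}
where $\zeta=a$ in the Kummer case and $\zeta=ab$ in the Gauss case.

\begin{theorem}[{\cite[Theorems~7.5.5 and~7.5.6]{Mui82}}]\label{thm muirhead}
If no $(c)_\lambda$ vanishes, $F$ is the only symmetric function, analytic at the origin with value $1$ there, that is annihilated by $g_1,\dots,g_m$.
\end{theorem}

By \emph{Muirhead's system} we mean the connection $M\coloneqq R_m/(g_1,\dots,g_m)$. It is spanned by the $2^m$ classes $\partial_J$, since $g_i$ has leading term $\sigma_i\partial_i^2$. In the Kummer case, $M=R_m/R_mI_m$.

\begin{definition}\label{def generic}
The parameters are \emph{generic} if
\[
c,\ a+b-c\notin\Q\qquad\text{and}\qquad 2a,\ 2b,\ 2(c-a),\ 2(c-b),\ 2(a-b)\notin\Z.
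\]
\end{definition}

\subsection{The doubled equation}
Put $n_1\coloneqq\lceil\frac{m+1}2\rceil$ and $n_2\coloneqq\lfloor\frac{m+1}2\rfloor$, and let
\[
\theta\coloneqq c-\tfrac{m+1}2,\qquad\alpha\coloneqq2a-n_2,\qquad\beta\coloneqq2b-n_1,\qquad\gamma\coloneqq2c-m=2\theta+1.
\]
We define constants $\nu,\kappa,\delta$ and power series $P,Q$ by the following table, which also records $\eta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{Kummer}&\text{Gauss}\\\hline
\eta&\theta-t&\theta-\frac{\alpha+\beta}2t\\
(\nu,\kappa,\delta)&(-1,\,2\alpha,\,2\alpha)&\big(\frac{\alpha-\beta}2,\,\alpha(\beta-2\theta),\,\alpha\beta\big)\\
P&\Kum(\alpha;\gamma;2t)&\Gau(\alpha,\beta+1;\gamma;t)\\
Q&\frac t\gamma\,\Kum(\alpha+1;\gamma+1;2t)&\frac t\gamma\,\Gau(\alpha+1,\beta+1;\gamma+1;t)
\end{array}
\]
The \emph{doubled equation} is the following system for a row vector $\y(t)$:
\begin{equation}\label{eq doubled}
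\y'=\y A,\qquad A\coloneqq\frac B\sigma,\qquad B\coloneqq\begin{pmatrix}\theta+\nu t&t\\\kappa&-\theta-\nu t\end{pmatrix}.
\end{equation}
From the table, one reads off
\begin{equation}\label{eq identities}
-\det B=\eta^2+\delta\sigma,\qquad 4\zeta=\delta-(m+1)\eta'+(n_1-n_2)\nu-\chi n_1n_2.
\end{equation}
Indeed, the last expression equals $2(\alpha+n_2)$, respectively $(\alpha+n_2)(\beta+n_1)$. By the first identity, the residue of $A$ has eigenvalues $\pm\theta$ at $t=0$ and, in the Gauss case, $\pm(a+b-c)$ at $t=1$.

\begin{lemma}\label{lem doubled}
Let the parameters be generic. Then \eqref{eq doubled} is irreducible over $\C(t)$ and has the solution $\y=w\cdot(P,Q)$. The functions $t^kP$ for $0\le k<n_1$ and $t^kQ$ for $0\le k<n_2$ form a basis of the span of $\phi_0,\dots,\phi_m$.
\end{lemma}
\begin{proof}
Comparing coefficients gives
\begin{align*}
tP'&=\kappa Q,&tQ'&=tP+(2t-2\theta)Q&&\text{(Kummer)},\\
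\sigma P'&=\alpha tP+\kappa Q,&\sigma Q'&=tP+(\beta t-2\theta)Q&&\text{(Gauss)},
\end{align*}
which is~\eqref{eq doubled}. The classical second order equation of $P$ is irreducible because none of $\alpha,\beta,\gamma-\alpha,\gamma-\beta$ is an integer, see \cite[Section~3.2]{Kat90}. Hence $P,Q$ are a $\C(t)$-basis of an irreducible differential module, and \eqref{eq doubled} is its twist by $w$.

Write $\phi_0=\sum_nd_nt^n$. The function $\phi_j$ is a non-zero multiple of $t^j\phi_0^{(j)}$. So the span of the $\phi_j$ consists of the series $\sum_nh(n)d_nt^n$, where $h$ is a polynomial of degree at most $m$. Up to constant factors, $t^kP$ and $t^kQ$ are the series with
\begin{align*}
h(n)&=(n+2a-m)_{n_1-1-k}\,(n+2b-m)_{n_2-k}\,(n+\gamma-k)_k\,(n-k+1)_k,\\
h(n)&=(n+2a-m)_{n_1-1-k}\,(n+2b-m)_{n_2-1-k}\,(n+\gamma-k)_k\,(n-k)_{k+1},
\end{align*}
respectively. The factors containing $b$ are omitted in the Kummer case. These $m+1$ functions therefore lie in the span, and they are linearly independent.
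\end{proof}

\section{An orthogonal connection of rank \texorpdfstring{$2m+2$}{2m+2}}\label{sec H}
In this section, we study the connection satisfied by the integrals $\int\y f\,dt/\sqrt{\sigma p}$, where $f$ is a column vector of rational functions. The parameters are arbitrary unless stated otherwise.

\subsection{Construction}
Put $u_i\coloneqq t-x_i$, so that $p=u_1\cdots u_m$. Let $q\coloneqq\sigma p$ and $q_i\coloneqq q'(x_i)$. On column vectors, we have the standard basis $e_1,e_2$, the form $\omega(f,h)\coloneqq f_1h_2-f_2h_1$, and the operators
\[
K\coloneqq q^{\frac12}(\partial_t+A)q^{\frac12}=q\partial_t+\tfrac12q'+pB,\qquad
\nabla_i\coloneqq q^{\frac12}\partial_iq^{-\frac12}=\partial_i+\frac1{2u_i}.
\]
If $\y$ solves~\eqref{eq doubled}, then $\y Kg/\sqrt q=(\y g\sqrt q)'$. The degree of a rational function of $t$ is its order of growth at infinity. We set
\begin{align*}
L&\coloneqq\big\{f\in\kk[t,p^{-1}]^2\mid\deg f_1<n_1,\ \deg f_2<n_2\big\},\\
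L^\circ&\coloneqq\big\{g\in\kk[t,p^{-1}]^2\mid\deg g_1<-n_2,\ \deg g_2<-n_1\big\}.
\end{align*}
The entries of $K$ raise degrees by at most $m+1=n_1+n_2$, and the lower left entry by at most $m$. Since $n_1-n_2\in\{0,1\}$, we have $KL^\circ\subseteq L$. Moreover,
\begin{equation}\label{eq commute}
\nabla_iK=K\Big(\partial_i-\frac1{2u_i}\Big),\qquad\omega(Kg,h)+\omega(g,Kh)=\big(q\,\omega(g,h)\big)',
\end{equation}
where the second identity uses $\tr B=0$.

\begin{definition}
We denote by $H$ the $R_m$-module $L/KL^\circ$ and by $\Lambda\subseteq L$ the $(m+1)$-dimensional space of polynomial vectors. For $v\in\kk^2$, we write $\psi_i(v)\in H$ for the class of $v/u_i$.
\end{definition}

We have $K(vu_i^n)=(n+\frac12)q_ivu_i^n+O(u_i^{n+1})$. Hence $K$ is invertible on $\kk((u_i))^2$ and preserves the order of vanishing. Using these local inverses, we define
\[
\langle f,h\rangle\coloneqq-\frac12\sum_{i=1}^m\Res_{t=x_i}\omega(K^{-1}f,h)\,dt\qquad\text{for }f,h\in L.
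\]

\begin{prop}\label{prop H}
The module $H$ has rank $2m+2$. The pairing induces a horizontal non-degenerate symmetric form on $H$, and $\Lambda$ embeds in $H$ as a Lagrangian. For $f\in\Lambda$ and $j\ne i$,
\begin{equation}\label{eq pairings}
\begin{gathered}
\langle\psi_i(v),f\rangle=\frac{\omega(v,f(x_i))}{q_i},\qquad
\langle\psi_i(v),\psi_i(\tilde v)\rangle=\frac{2\,\omega(v,A(x_i)\tilde v)}{q_i},\\
\langle\psi_i(v),\psi_j(\tilde v)\rangle=\frac{\omega(v,\tilde v)}{x_i-x_j}\Big(\frac1{q_i}+\frac1{q_j}\Big).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
By~\eqref{eq commute}, each residue is horizontal and symmetric in $f,h$. For $g\in L^\circ$ and $h\in L$, we have $\deg\omega(g,h)\le-2$, so $\langle Kg,h\rangle=0$ by the residue theorem. Thus the form descends to $H$. The formulas~\eqref{eq pairings} follow from the expansion
\[
K^{-1}(v/u_i)=-\frac2{q_i}\Big(\frac v{u_i}-2A(x_i)v+O(u_i)\Big)
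\]
at $x_i$ and the symmetry of each residue.

The space $\Lambda$ is isotropic because its elements have no poles. If $g\in L^\circ$ and $Kg\in\Lambda$, then $g$ has no poles and negative degree, so $g=0$. Hence $\Lambda$ embeds in $H$. The map $H\to\Lambda^*$ given by the form is surjective by~\eqref{eq pairings}, since a non-zero element of $\Lambda$ has degree less than $m$ and cannot vanish at all $x_i$.

It remains to see that the kernel of this map is $\Lambda$. Let $f\in L$ be orthogonal to $\Lambda$, and let $g$ be the sum of the polar parts of $K^{-1}f$ at $x_1,\dots,x_m$. Orthogonality says that the coefficients of $t^{-1},\dots,t^{-n_2}$ in $g_1$ and of $t^{-1},\dots,t^{-n_1}$ in $g_2$ vanish in the expansion at infinity. So $g\in L^\circ$. As $f-Kg$ has no poles, it lies in $\Lambda$.
\end{proof}

\subsection{The differential equations of the periods}
For every vector $h$, we have
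\begin{equation}\label{eq Khp}
K(h/p)=\sigma h'+\Big(\frac{\sigma'}2-\frac{\sigma p'}{2p}+B\Big)h.
\end{equation}

\begin{lemma}\label{lem key}
For $f\in\Lambda$, let $T_if\in\Lambda$ be the polynomial part of $K\big(f/(pu_i)\big)$. In $H$, we have
\begin{equation}\label{eq key}
\begin{split}
T_if={}&\frac{3\sigma_if(x_i)}{2u_i^2}+\frac{\frac12\sigma_if'(x_i)+\big(\sigma_i'-B(x_i)\big)f(x_i)}{u_i}\\
&+\frac12\sum_{j\ne i}\frac1{x_i-x_j}\Big(\frac{\sigma_if(x_i)}{u_i}-\frac{\sigma_jf(x_j)}{u_j}\Big).
\end{split}
\end{equation}
Moreover, $\tr T_i=(n_1-n_2)\nu-\chi n_1n_2$.
\end{lemma}
\begin{proof}
The vector $f/(pu_i)$ lies in $L^\circ$, so its image under $K$ is zero in $H$. By~\eqref{eq Khp} with $h=f/u_i$, the right hand side of~\eqref{eq key} is minus the sum of the polar parts of this image. The same formula shows that the diagonal entries of $T_i$ at $t^ne_1$ and $t^ne_2$ are $\chi(n-\frac m2)+\nu$ and $\chi(n-\frac m2)-\nu$. Finally, $\sum_{n=0}^{n_r-1}(n-\frac m2)=-\frac12n_1n_2$ for $r=1,2$.
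\end{proof}

Let $\ell\in\Sol(H)$ and put $\z\coloneqq(\ell(e_1),\ell(e_2))$. For $v\in\C^2$, we have $\nabla_iv=\frac12\psi_i(v)$, $\nabla_i^2v=\frac34v/u_i^2$, and
\begin{equation}\label{eq nabla psi}
\nabla_j\psi_i(v)=\frac{\psi_i(v)-\psi_j(v)}{2(x_i-x_j)}\qquad(j\ne i).
\end{equation}
Together with~\eqref{eq key} for constant $f$, this gives
\begin{equation}\label{eq periods}
\begin{gathered}
(x_i-x_j)\,\partial_i\partial_j\z=\tfrac12(\partial_i\z-\partial_j\z),\\
\sigma_i\partial_i^2\z+\partial_i\z\,\big(\sigma_i'-B(x_i)\big)+\frac12\sum_{j\ne i}\frac{\sigma_i\partial_i\z-\sigma_j\partial_j\z}{x_i-x_j}=\frac12\,\z\,\Big(B'-\frac{m\chi}2\Big).
\end{gathered}
\end{equation}
This is a first order system for the $2m+2$ entries of $\z,\partial_1\z,\dots,\partial_m\z$. It is regular outside the arrangement $\mathscr A$ formed by the hyperplanes $x_i=x_j$ and the zero sets of the $\sigma_i$.

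\begin{lemma}\label{lem basis}
Let $2(a-b)\notin\Z$. Then the vectors $e_r$ and $e_r/u_i$ form a basis of $H$. If the parameters are generic, no non-zero $\kk$-linear combination of them lies in $K\big(\kk[t,q^{-1}]^2\big)$.
\end{lemma}
\begin{proof}
Suppose that $Kg$ is such a combination, with $g\in\kk[t,p^{-1}]^2$. The poles of $g$ are simple, so $g=h/p$ for a polynomial vector $h$. If $h\neq0$ has leading term $vt^n$, then by~\eqref{eq Khp} the coefficient of $t^{n+1}$ in $Kg$ is $\big(\chi(n+1-\frac m2)+B'\big)v$. This is non-zero because $B'$ has eigenvalues $\pm\nu$. As $\deg Kg\le0$, we get $g=0$, which proves the first claim.

For the second claim, it suffices to exclude poles of $g$ at a zero $t_0$ of $\sigma$. On the leading coefficient of a pole of order $n$, the operator $K$ acts by $q'(t_0)\big(\frac12-n+\Res_{t_0}A\big)$. This matrix is invertible for generic parameters, so $Kg$ would have a pole at $t_0$.
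\end{proof}

\subsection{The Galois group}
\begin{prop}\label{prop SO}
For generic parameters, the differential Galois group $G$ of $H$ is $\SO_{2m+2}$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop H}, the group $G$ is orthogonal. We proceed in three steps.

\emph{Step 1: $G$ is connected.} By Lemma~\ref{lem basis}, we may compute with~\eqref{eq periods}. As a system in the variable $x_i$, it has simple poles at the points $x_j$ and at the zeros of $\sigma$. At $x_j$, only the equations for the derivatives of $\partial_i\z$ and $\partial_j\z$ have a pole, with residues $\mp\frac12(\partial_i\z-\partial_j\z)$. The exponents are $0$ and $-1$, so the local monodromy is unipotent. At a zero $t_0$ of $\sigma$, only the equation for the derivative of $\partial_i\z$ has a pole, and the diagonal block of the residue is $\Res_{t_0}A-1$. So the monodromy has $2m$ eigenvalues $1$, and the other two are $e^{\pm2\pi\ii\theta}$ or $e^{\pm2\pi\ii(a+b-c)}$.

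In each case the eigenvalues generate a torsion-free group. Hence each local monodromy generates a group with connected Zariski closure, and lies in $G^\circ$. Loops around the hyperplanes generate $\pi_1(\C^m\setminus\mathscr A)$. The fixed field of $G^\circ$ thus consists of single-valued algebraic functions, so it is $\kk$, and $G=G^\circ$.

\emph{Step 2: two cyclic vectors.} Let $\y^\pm\in t^{\pm\theta}\C\{t\}^2$ be non-zero solutions of~\eqref{eq doubled}. For $x_1$ close to~$0$, let $\ell^\pm(f)$ be the integral of $\y^\pm f\,dt/\sqrt q$ over the Pochhammer double loop around $0$ and $x_1$. It is defined on $\kk[t,q^{-1}]^2$ and vanishes on the image of $K$. So $\ell^\pm\in\Sol(H)$, and the loop around $x_1=0$ multiplies $\ell^\pm$ by $e^{\pm2\pi\ii\theta}$. We claim that $\ell^+$ and $\ell^-$ are both injective on $H$.

Let $f$ be a combination of the basis in Lemma~\ref{lem basis} with $\ell^\pm(f)=0$. We may assume that its coefficients are polynomials. The polynomial $\tilde q\coloneqq q/u_1$ does not involve $x_1$. Substituting $x_1=t-u_1$, we write $f$ as a finite sum of terms $hu_1^k$ with $h\in\C(x_2,\dots,x_m)[t,\tilde q^{-1}]^2$. The identity
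\[
K\big(hu_1^k/\tilde q\big)=\big(k+\tfrac12\big)hu_1^k+\Big(h'+Ah-\frac{\tilde q'}{2\tilde q}h\Big)u_1^{k+1}
\]
allows us to raise $k$. Hence $f=hu_1^k+Kg$ with a single such term and $g\in\kk[t,q^{-1}]^2$. Expand $\y^\pm h/\sqrt{\tilde q}=\sum_nh_nt^{\pm\theta+n-1/2}$, where the $h_n$ do not depend on $x_1$. By Euler's beta integral, $\ell^\pm(f)$ is a non-zero constant times
\[
\sum_nh_n\frac{\Gamma(\pm\theta+n+\frac12)\,\Gamma(k+\frac12)}{\Gamma(\pm\theta+n+k+1)}\,x_1^{\pm\theta+n+k}.
\]
Since $\theta\notin\Q$, all $h_n$ vanish, so $\y^\pm h=0$. By the irreducibility of~\eqref{eq doubled}, we get $h=0$. Then $f=0$ by Lemma~\ref{lem basis}, as claimed. Consequently, neither $\ell^+$ nor $\ell^-$ lies in a proper $G$-stable subspace of $\Sol(H)$.

\emph{Step 3: the Lie algebra.} We use an argument in the manner of Kostant, cf.\ \cite[Theorem~1.2]{Kat90}. The semisimple part of the monodromy around $x_1=0$ generates a dense subgroup of a one-dimensional torus in $G$. This torus has weights $\pm1$ on $\ell^\pm$ and weight $0$ on a complement $V_0$ of dimension $2m$. It grades $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak{so}=\mathfrak{so}_{2m+2}$ in degrees $-1,0,1$. By Steps~1 and~2 and the Poincar\'e--Birkhoff--Witt theorem, $\Sol(H)=U(\mathfrak g_{-1})\ell^+$. Hence $\mathfrak g_{-1}\ell^+=V_0$. As $\dim\mathfrak{so}_{-1}=2m$, we obtain $\mathfrak g_{-1}=\mathfrak{so}_{-1}$. Likewise $\mathfrak g_1=\mathfrak{so}_1$, and these two spaces generate $\mathfrak{so}$.
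\end{proof}

\section{Muirhead's system as a half-spin connection}\label{sec spin}
In this section, we identify $M$ with the even part of the spinor module $S$ of $(H,\Lambda)$. The operators $\nabla_i$ extend to derivations of $\Cl(H)$. We put
\[
\rho_i\coloneqq-\frac{q_i}2\,\psi_i(e_1)\wedge\psi_i(e_2),\qquad\mu_i\coloneqq-\frac{\eta_i}{2\sigma_i}=-\frac12\partial_i\log w(x_i),
\]
and define
\begin{equation}\label{eq spin connection}
\nabla_i(z\,\Omega)\coloneqq\big(\nabla_iz+z(\rho_i+\mu_i)\big)\Omega\qquad\text{for }z\in\Cl(H).
\end{equation}
Lemma~\ref{lem pure} below shows that this makes $S^+$ and $S^-$ into connections.

\begin{theorem}\label{thm spin}
For all parameters, Muirhead's operators annihilate $\Omega$. There is a finite set $E_m\subseteq\Z$ such that the map $M\to S^+$, $1\mapsto\Omega$, is an isomorphism whenever none of $2a$, $2b$, $2(c-a)$, $2(c-b)$ lies in $E_m$. In the Kummer case, we then have $W(I_m)=\Ann_{D_m}(\Omega)$.
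\end{theorem}

We prepare the proof with three lemmata. From~\eqref{eq clifford} and~\eqref{eq pairings}, we obtain for $f\in\Lambda$
\begin{equation}\label{eq rho}
[\rho_i,f]=\frac{f(x_i)}{2u_i},\qquad[\rho_i,\psi_i(v)]=\psi_i\big(A(x_i)v\big),\qquad\rho_i^2=-\frac14\det A(x_i).
\end{equation}
From now on, $f_0,\dots,f_m$ denotes the basis of $\Lambda$ formed by the monomials $t^ne_r$. If $f$ is one of them, then
\begin{equation}\label{eq nilpotent}
\nabla_if=[\rho_i,f]+\frac{f-f(x_i)}{2u_i}.
\end{equation}
The last term lies in $\Lambda$ and defines a nilpotent endomorphism of $\Lambda$. We equip $\Sol(H)$ with the form dual to $\langle\,,\rangle$, which takes values in $\C$.

\begin{lemma}\label{lem pure}
The operators~\eqref{eq spin connection} are well defined and commute. Suppose that $\ell_0,\dots,\ell_m$ span an isotropic subspace of $\Sol(H)$ and that $\Theta\coloneqq\det\big(\ell_k(f_j)\big)$ is non-zero. Then there is a pure spinor $\Psi\in\Sol(S^+)$ with
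\[
\Psi(\Omega)^2=\frac{\Theta}{w(x_1)\cdots w(x_m)}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq nilpotent}, we have $(\nabla_if+f\rho_i)\Omega=(\nabla_if-[\rho_i,f])\Omega=0$ for $f\in\Lambda$. So \eqref{eq spin connection} is well defined.

We extend scalars to $\Mer$. The common kernel $N$ of the $\ell_k$ is a Lagrangian complementary to $\Lambda$, and it is stable under all $\nabla_i$. Hence the $\nabla_i$ act on the line $S/NS$. By Jacobi's formula and~\eqref{eq nilpotent},
\[
\partial_i\log\Theta=\tr\big(f_j\mapsto\operatorname{pr}\nabla_if_j\big)=\tr\big(\operatorname{pr}\circ\ad\rho_i|_\Lambda\big).
\]
Lemma~\ref{lem trace} now gives $\nabla_i\Omega\equiv\big(\frac12\partial_i\log\Theta+\mu_i\big)\Omega$ modulo $NS$. So the linear form on $S/NS$ that sends $\Omega$ to $\big(\Theta/\prod_iw(x_i)\big)^{1/2}$ intertwines $\nabla_i$ and $\partial_i$. This is $\Psi$.

Finally, $[\nabla_i,\nabla_j]$ commutes with $\Cl(H)$, so it is a scalar by~\ref{S1}. This scalar vanishes as soon as one such $\Psi$ exists. Suitable $\ell_k$ are obtained by prescribing their values at one point of $U$.
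\end{proof}

\begin{lemma}\label{lem annihilate}
For all parameters and all $i$, we have $g_i\Omega=0$.
\end{lemma}
\begin{proof}
We have $\nabla_i^2\Omega=\big(\nabla_i\rho_i+\partial_i\mu_i+(\rho_i+\mu_i)^2\big)\Omega$. Using $2\sigma_i\mu_i=-\eta_i$, we find $g_i\Omega=(\Xi_i+\xi_i)\Omega$, where
\[
\Xi_i=\sigma_i\nabla_i\rho_i+\sigma_i'\rho_i+\frac12\sum_{j\ne i}\frac{\sigma_i\rho_i-\sigma_j\rho_j}{x_i-x_j}\in{\textstyle\bigwedge^2}H
\]
and
\begin{align*}
\xi_i&=\sigma_i\big(\rho_i^2+\partial_i\mu_i+\mu_i^2\big)+(\sigma_i'+\eta_i)\mu_i-\frac{m-1}4\eta'-\zeta\\
&=\frac{-\det B(x_i)-\eta_i^2}{4\sigma_i}-\frac{m+1}4\eta'-\zeta=\frac{\delta-(m+1)\eta'}4-\zeta.
\end{align*}
Let $f\in\Lambda$ be a monomial. By~\eqref{eq rho} and~\eqref{eq nilpotent},
\[
[\nabla_i\rho_i,f]=\nabla_i[\rho_i,f]-[\rho_i,\nabla_if]
=\Big(\frac{3f(x_i)}{4u_i^2}+\frac{f'(x_i)}{2u_i}\Big)-\Big(\frac{A(x_i)f(x_i)}{2u_i}+\frac{f'(x_i)}{4u_i}\Big).
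\]
Comparing with~\eqref{eq key}, we see that $[\Xi_i,f]=\frac12T_if$. Thus $\ad\Xi_i$ preserves $\Lambda$, and Lemma~\ref{lem trace} gives $\Xi_i\Omega=\frac14(\tr T_i)\Omega$. By Lemma~\ref{lem key} and~\eqref{eq identities}, we have $\frac14\tr T_i+\xi_i=0$.
\end{proof}

To follow the dependence on the parameters, we fix bases. By~\eqref{eq pairings}, there are $\kk$-linear combinations $f_0^*,\dots,f_m^*$ of the $\psi_i(e_r)$, with coefficients independent of the parameters, that are dual to $f_0,\dots,f_m$. The $f_j$ and $f_j^*$ form a basis of $H$ whose Gram determinant is $\pm1$. The coefficients of the local inverses of $K$ are polynomials in the parameters, and hence so are all pairings between fixed elements of $L$. Therefore the connection matrices of $H$ in this basis, and those of $S^+$ in the basis given by~\ref{S1}, have entries in $\kk[a,b,c]$. Let
\[
\Delta\coloneqq\det\big(\nabla_J\Omega\big)_J\in\kk[a,b,c].
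\]
Since the $\partial_J$ span $M$, the map $M\to S^+$ is an isomorphism at those parameters where $\Delta\ne0$, and only there.

\begin{lemma}\label{lem limit}
The polynomial $\Delta$ does not vanish identically on any hyperplane on which $c$, $a-b$, or $a+b-c$ is constant.
\end{lemma}
\begin{proof}
We move to infinity inside the hyperplane. In the Gauss case, we add $\hbar^{-1}(1,1,0)$ or $\hbar^{-1}(1,1,2)$ to a point $(a,b,c)$ of it. In the Kummer case, we keep $c$ and put $a=\hbar^{-2}$. We rescale $e_1$ and $e_2$ by mutually inverse constants so that the off-diagonal entries of $B$ become $t/\hbar$ and $\hbar\kappa$, and form the $f_j$ and $f_j^*$ in this basis. This changes none of $\omega$, $\Lambda$, $\rho_i$. Now $\hbar B$ is a polynomial in $\hbar$. Its value $\bar B$ at $\hbar=0$ satisfies $-\det\bar B=4t$ or $-\det\bar B=4(1-t)$, which is not a square.

We may omit the $\mu_i$ from~\eqref{eq spin connection}, as this changes the vectors $\nabla_J\Omega$ by a unitriangular substitution. Induction on $|J|$ and~\eqref{eq nabla psi} then give
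\[
\nabla_J\Omega=\Big(\prod_{i\in J}\rho_i+r_J\Big)\Omega.
\]
Here $r_J$ is an even polynomial of degree less than $2|J|$ in the $\psi_i(e_r)$ with $i\in J$, whose coefficients do not depend on $\hbar$. Replace $f_j$, $f_j^*$, $\psi_i$ by $\hbar^{-1/2}f_j$, $\hbar^{1/2}f_j^*$, $\hbar^{1/2}\psi_i$. By~\eqref{eq pairings}, all pairings become polynomials in $\hbar$, and the Gram determinant of the basis is still $\pm1$. So the quadratic space and its spinor module specialize to $\hbar=0$. We mark the specializations by a bar. The vector $\hbar^{|J|}\nabla_J\Omega$ specializes to $\prod_{i\in J}\bar\rho_i\,\Omega$, where $\bar\rho_i=-\frac{q_i}2\bar\psi_i(e_1)\wedge\bar\psi_i(e_2)$. It suffices to show that these $2^m$ vectors are linearly independent.

At $\hbar=0$, the first two formulas in~\eqref{eq pairings} hold with $\bar A=\bar B/\sigma$, and the third pairing is zero. Over an algebraic closure of $\kk$, choose for each $i$ one of the two eigenvalues $\lambda_i$ of $\bar A(x_i)$, with eigenvector $v_i$. The vectors $\bar\psi_i(v_i)$ span an isotropic subspace $N_0$. Let $v$ be an eigenvector of $\bar A(t)$ over the function field of the irreducible curve $\lambda^2=-\det\bar A(t)$. It is not proportional to a vector in $\C(t)^2$, so the functions $\omega(v,f_j)$ on this curve are linearly independent over $\C$. Their values at the $m$ independent generic points $(x_i,\lambda_i)$ thus form a matrix of rank $m$. Hence $\dim N_0=m$ and $N_0\cap\bar\Lambda=0$.

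By~\ref{S3}, some Lagrangian containing $N_0$ is complementary to $\bar\Lambda$. Let $\Psi$ be its pure spinor with $\Psi(\Omega)=1$. Let $\tilde v_i$ be the eigenvector for $-\lambda_i$ with $\omega(v_i,\tilde v_i)=1$. Then
\[
\bar\rho_i=-\frac{q_i}2\,\bar\psi_i(v_i)\bar\psi_i(\tilde v_i)-\frac{\lambda_i}2,\qquad\text{so}\qquad
\Psi\Big(\prod_{i\in J}\bar\rho_i\,\Omega\Big)=\prod_{i\in J}\Big(-\frac{\lambda_i}2\Big).
\]
As $J$ and the signs of the $\lambda_i$ vary, these values form a tensor product of $m$ invertible $(2\times2)$-matrices. This proves the independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm spin}]
The first claim is Lemma~\ref{lem annihilate}. Let $\tilde G$ be the Galois group of $H\oplus S$. It respects the quadratic form, the Clifford multiplication, and $S^\pm$, so $\tilde G\subseteq\GSpin_{2m+2}$ by~\ref{S4}. For generic parameters, $\tilde G$ surjects onto $\SO_{2m+2}$ by Proposition~\ref{prop SO}, and so its commutator subgroup is $\Spin_{2m+2}$. Then $S^+$ is irreducible, the map $M\to S^+$ is surjective, and $\Delta\ne0$.

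By Lemma~\ref{lem annihilate}, each $\nabla_i\nabla_J\Omega$ is a $\kk[a,b,c]$-linear combination of the vectors $\nabla_{J'}\Omega$. Hence $\partial_i\Delta=h_i\Delta$ for some $h_i\in\kk[a,b,c]$. Choose a point $x^0$ at which all coefficients of $\Delta$ and of the $h_i$ are regular. For given parameters, $\Delta$ vanishes in $\kk$ if and only if it vanishes at $x^0$. So the exceptional parameters form the zero set of the single polynomial $\Delta(x^0)\in\C[a,b,c]$.

This zero set lies in the countable union of hyperplanes excluded in Definition~\ref{def generic}. It is therefore a finite union of such hyperplanes. By Lemma~\ref{lem limit}, each of them is obtained by setting one of $2a$, $2b$, $2(c-a)$, $2(c-b)$ equal to an integer. This defines $E_m$. If $M\to S^+$ is an isomorphism in the Kummer case, then $R_mI_m=\Ann_{R_m}(\Omega)$, and intersecting with $D_m$ gives the last claim.
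\end{proof}

\begin{cor}\label{cor galois}
For generic parameters, the differential Galois group of $M$ is the image of $\GSpin_{2m+2}$ in a half-spin representation.
\end{cor}
\begin{proof}
We have seen that $M\cong S^+$ and $\Spin_{2m+2}\subseteq\tilde G\subseteq\GSpin_{2m+2}$. Write the monodromy around $x_1=0$, near the origin, as $zg$ with $z\in\C^*$ and $g\in\Spin_{2m+2}$. By Step~1 in the proof of Proposition~\ref{prop SO}, the eigenvalues of $g$ on spinors are among the numbers $\pm e^{\pm\pi\ii\theta}$. As $zg$ fixes the solution $F$, the scalar $z\in\tilde G$ is not a root of unity. Hence $\C^*\subseteq\tilde G$.
\end{proof}

\section{A determinantal formula}\label{sec det}
In this section, we find the Lagrangian that corresponds to the solution $F$. Recall the integrals $\Phi_{kj}$ from~\eqref{eq Phi}, and put
\begin{equation}\label{eq Z}
Z\coloneqq\frac{\pi^{\frac{m+1}2}\,\Gamma(c-\frac m2)\,\Gamma(c+\frac12)}{\Gamma(a+\frac12)\,\Gamma(c-a+\frac12)}\cdot
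\begin{cases}
e^{\pi\ii a}&\text{(Kummer)},\\[4pt]
\dfrac{\pi}{\cos\big(\pi(a+b-c)\big)\,\Gamma(b+\frac12)\,\Gamma(c-b+\frac12)}&\text{(Gauss)}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm det}
Let $\re c>\frac m2$ and $|\re(a+b-c)|<\frac12$. Then
\[
\det\big(\Phi_{kj}\big)_{k,j=0}^m=Z\cdot w(x_1)\cdots w(x_m)\cdot F(X)^2.
\]
The identity continues meromorphically to all parameters.
\end{theorem}

\subsection{Proof of the formula}
Put $s\coloneqq c-\frac m2$, so that $\re s>0$. We use Dixon's integral~\cite{Dix05}: for real $x_0<\dots<x_m$ and $\re s_l>0$,
\[
\int_{x_{k-1}<t_k<x_k}\ \prod_{k<l}(t_l-t_k)\prod_{k=1}^m\prod_{l=0}^m|t_k-x_l|^{s_l-1}\,dt
=\frac{\prod_l\Gamma(s_l)}{\Gamma(\sum_ls_l)}\prod_{k<l}(x_l-x_k)^{s_k+s_l-1}.
\]
Take $x_0=0$, $s_0=s$, and $s_1=\dots=s_m=\frac12$. Then the integrals $\Pi_{kl}\coloneqq\int_{x_k}^{x_{k+1}}t^{s+l-1}|p|^{-1/2}\,dt$ satisfy
\begin{equation}\label{eq dixon}
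\det\big(\Pi_{kl}\big)_{k,l=0}^{m-1}=\frac{\pi^{m/2}\,\Gamma(s)}{\Gamma(c)}\,(x_1\cdots x_m)^\theta.
\end{equation}

\begin{lemma}\label{lem reduce}
Let $h$ be holomorphic for $|t|<1$. There are holomorphic functions $h_0,\dots,h_{m-1}$ of the coefficients of $p$, defined near $p=t^m$, such that for small $0<x_1<\dots<x_m$,
\[
\int_{x_k}^{x_{k+1}}t^{s-1}h(t)\,|p|^{-1/2}\,dt=\sum_{l=0}^{m-1}\Pi_{kl}\,h_l(p)\qquad(0\le k<m).
\]
At $p=t^m$, they are the first $m$ Taylor coefficients of $h$.
\end{lemma}
\begin{proof}
For $r=0,1$, let $\mathscr B_r$ be the Banach space of series $\sum_nd_nt^n$ with $\sum_n(n+1)^r2^{-n}|d_n|<\infty$. Consider the bounded linear map
\[
\C^m\oplus\mathscr B_1\to\mathscr B_0,\qquad(h_0,\dots,h_{m-1},g)\mapsto\sum_lh_lt^l+tpg'+\big(sp+\tfrac12tp'\big)g.
\]
It depends affinely on $p$. For $p=t^m$, it sends $g=t^n$ to $(n+c)t^{n+m}$ and is invertible. So its inverse exists and is holomorphic near $p=t^m$. We apply this inverse to $h$. After multiplication by $t^{s-1}p^{-1/2}$, the terms involving $g$ become $(t^sp^{1/2}g)'$, which integrates to zero.
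\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm det}]
\emph{Step 1: the integrals are solutions of $H$.} Let $\y=w\cdot(P,Q)$. At $t=0$, the functions $w\phi_j$ and $\y$ are $O(t^{\re s-1/2})$. In the Gauss case, they are $O((1-t)^{-\epsilon})$ at $t=1$ for some $\epsilon<\frac12$. In the Kummer case, each of them is a sum of two terms that are bounded by a power of $|t|$ times $|e^{-t}|$ and $|e^t|$, respectively, for large $t$ in the upper half-plane, see \cite[13.2.41 and 13.7.3]{DLMF}. For $\y$, both terms solve~\eqref{eq doubled}. Turning the path to the right for the first term and to the left for the second writes the Abel limit as a sum of convergent integrals.

These estimates are locally uniform in the parameters, so the $\Phi_{kj}$ are holomorphic in the stated range. They continue meromorphically by termwise integration of the expansions at $0$ and~$1$. We may thus assume that the parameters are generic, so that $Z\ne0$. By analyticity, we may also assume that the $x_i$ are small. For $f\in L$ and $0\le k\le m$, put
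\[
\ell_k(f)\coloneqq\int_{x_k}^{x_{k+1}}\frac{\y f\,dt}{\sqrt{(-1)^{m-k}q}}.
\]
At an endpoint $x_i$ with $1\le i\le m$, where $f$ may have a pole, the end of the path is replaced as usual by one half of the integral over a small loop around $x_i$. The $\ell_k$ vanish on $KL^\circ$ and commute with differentiation, so $\ell_k\in\Sol(H)$. By Lemma~\ref{lem doubled}, $\det(\Phi_{kj})$ is a non-zero constant multiple of $\det(\ell_k(f_j))$.

\emph{Step 2: the behavior at the origin.} With the same integrand as for $\ell_m$, define
\[
\tilde\ell\coloneqq\frac1{e^{2\pi\ii c}-1}\oint_{|t|=1/2}+\int_{1/2}^{x_{m+1}},
\]
where the circle starts at $t=\frac12$ and is positively oriented. The integrand is multiplied by $e^{2\pi\ii c}$ along the circle. Collapsing the circle onto $[0,\frac12]$ shows that $\tilde\ell-\ell_m$ is a $\C$-linear combination of $\ell_0,\dots,\ell_{m-1}$. So we may replace $\ell_m$ by $\tilde\ell$ in the determinant. The last row is then holomorphic in the coefficients of $p$ near $p=t^m$.

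To the other rows, we apply Lemma~\ref{lem reduce} with $h=t^{1-s}w\phi_j/\sqrt\sigma=t^j+O(t^{j+1})$. It follows that $\det(\Phi_{kj})/\det(\Pi_{kl})$ is a determinant with entries holomorphic near $p=t^m$. At $p=t^m$, its first $m$ rows consist of a unitriangular matrix followed by a zero column. Its value there is thus the last entry,
\[
Y\coloneqq\int_0^{x_{m+1}}\frac{t^{-m/2}\phi_m\,w}{\sqrt\sigma}\,dt.
\]
In the Gauss case, Euler's integral and Watson's sum \cite[16.4.6]{DLMF} give
\begin{align*}
Y&=\frac{\Gamma(c)\,\Gamma(a+b-c+\frac12)}{\Gamma(a+b+\frac12)}\ {}_3F_2\big(2a,2b,c;\,a+b+\tfrac12,2c;\,1\big)\\
&=\frac{\sqrt\pi\,\Gamma(c)\,\Gamma(c+\frac12)\,\Gamma(a+b-c+\frac12)\,\Gamma(c-a-b+\frac12)}{\Gamma(a+\frac12)\,\Gamma(b+\frac12)\,\Gamma(c-a+\frac12)\,\Gamma(c-b+\frac12)}.
\end{align*}
In the Kummer case, the Laplace transform of $t^{c-1}\Kum(2a;2c;2t)$ is $\Gamma(c)z^{-c}\Gau(2a,c;2c;2/z)$, and we let $z=1-\ii\varepsilon$ tend to $1$. The quadratic transformation \cite[15.8.14]{DLMF} reads
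\[
\Gau(2a,c;2c;z)=(1-z)^{-a}\,\Gau\Big(a,c-a;c+\frac12;\frac{z^2}{4z-4}\Big).
\]
Together with Gauss's sum, it gives
\[
Y=\Gamma(c)\,\Gau(2a,c;2c;2+\ii0)=e^{\pi\ii a}\,\frac{\sqrt\pi\,\Gamma(c)\,\Gamma(c+\frac12)}{\Gamma(a+\frac12)\,\Gamma(c-a+\frac12)}.
\]
In view of~\eqref{eq dixon}, the function $\det(\Phi_{kj})/\big(Z\prod_iw(x_i)\big)$ extends to a symmetric holomorphic function near the origin, with value $1$ there.

\emph{Step 3: isotropy.} Continue the solutions along the loop $x\mapsto e^{\ii\varphi}x$, $0\le\varphi\le2\pi$. This fixes $\tilde\ell$. Substituting $e^{\ii\varphi}t$ for $t$ shows that it multiplies $\ell_0,\dots,\ell_{m-1}$ by $e^{2\pi\ii c}$. Monodromy preserves the form on $\Sol(H)$, and $2c\notin\Z$. Hence $\ell_0,\dots,\ell_{m-1}$ span an isotropic subspace $V$, and $\tilde\ell\in V^\perp$. By Step~2, the determinant is non-zero, so $\dim V=m$.

The space $V^\perp$ is the sum of the two Lagrangians containing $V$. Accordingly, write $\tilde\ell=\tilde\ell_1+\tilde\ell_2$, which splits the determinant into two summands. The annihilators of these two Lagrangians are distinct Lagrangians of $H\otimes_\kk\Mer$ that share a subspace of dimension $m$. By~\ref{S3}, one of them meets $\Lambda\otimes_\kk\Mer$ non-trivially, and the corresponding summand vanishes. We may therefore replace $\tilde\ell$ by $\tilde\ell_1$ or $\tilde\ell_2$, and Lemma~\ref{lem pure} applies. After scaling, it yields a pure spinor $\Psi\in\Sol(S^+)$ with
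\[
\Psi(\Omega)^2=\frac{\det(\Phi_{kj})}{Z\,w(x_1)\cdots w(x_m)}.
\]
By Lemma~\ref{lem annihilate}, the function $\Psi(\Omega)$ solves Muirhead's equations. By Step~2 and Theorem~\ref{thm muirhead}, it equals $\pm F$.
\end{proof}

\subsection{Consequences}
\begin{cor}\label{cor relations}
Let the parameters be generic. After a linear change of coordinates over $\kk$, the ideal of algebraic relations over $\kk$ among the $2^m$ functions $\partial_JF$ is the ideal of the cone of pure spinors. In particular, it is generated by quadrics, and $F$ and its derivatives generate a field of transcendence degree $\binom{m+1}2+1$ over $\kk$.
\end{cor}
\begin{proof}
As $M\cong S^+$, there is a unique $\Psi\in\Sol(S^+)$ with $\Psi(\Omega)=F$. Its coordinates in the basis $\nabla_J\Omega$ are the $\partial_JF$. We have just seen that $\Psi$ is pure for the generic parameters in a non-empty open set. Purity is a closed analytic condition, and $\Psi$ depends holomorphically on the parameters on the connected set where $F$ is defined and $\Delta\ne0$. So $\Psi$ is pure for all generic parameters.

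Conversely, a polynomial over $\kk$ that vanishes at $\Psi$ vanishes at all Galois conjugates of $\Psi$. By Corollary~\ref{cor galois} and~\ref{S4}, these are all the non-zero pure spinors in $\Sol(S^+)$. They are Zariski dense in the cone of pure spinors in $\Sol(S^+)\otimes_\C\Mer=(S^+)^*\otimes_\kk\Mer$. The remaining claims follow from~\ref{S4}, since every derivative of $F$ is a $\kk$-linear combination of the $\partial_JF$.
\end{proof}

\begin{remark}\label{rmk hgm}
For generic parameters, each row of $(\Phi_{kj})$ is obtained from one solution of~\eqref{eq periods} by a linear map with entries in $\kk$, by Lemma~\ref{lem basis}. So $F$ can be continued along a path in $\C^m\setminus\mathscr A$ by transporting $m+1$ solutions of a system of size $2m+2$. For $m=50$, this replaces a system of size $2^{50}$ by one of size $102$. At parameters where $Z$ has a zero or a pole, Theorem~\ref{thm det} gives $F^2$ as a limit, and the same holds at coinciding eigenvalues.
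\end{remark}

\subsection{Examples}
\begin{example}
Consider the Kummer case with $m=1$, $a=-1$, and $c=1$, so that $F=1-x$. Here $\phi_0=1-6t+6t^2-\frac43t^3$ and $\phi_1=t-2t^2+\frac23t^3$. Integration by parts in~\eqref{eq Phi} allows us to replace $t^{n+2}$ by $(n+1+x)t^{n+1}-(n+\frac12)xt^n$. This gives
\[
\phi_0\equiv\frac{1-x}3\big(3-2x+(4x-8)t\big),\qquad\phi_1\equiv\frac{1-x}3\big(x+(1-2x)t\big).
\]
The determinant of the coefficients is $\frac13(1-x)^2$. This agrees with Theorem~\ref{thm det}, because the determinant formed with $1$ and $t$ is that of the case $a=0$, and $Z|_{a=-1}=\frac13Z|_{a=0}$.
\end{example}

\begin{example}
For $m=1$ and $m=2$, the group in Corollary~\ref{cor galois} is $\mathrm{GL}_2$ and $\mathrm{GL}_4$, respectively, and every spinor is pure. So the Galois group does not reveal the spinor structure in these cases. For $m=3$, it is the identity component of the group of orthogonal similitudes in dimension $8$, and the eight functions $\partial_JF$ satisfy one quadratic relation. For $m=4$, the sixteen functions satisfy ten quadratic relations and generate a field of transcendence degree $11$.
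\end{example}

\subsection{Open problems}
The proof of Theorem~\ref{thm spin} shows that $\Delta(x^0)$ is a product of linear factors, but it does not say which ones occur.

\begin{problem}
Factor $\Delta(x^0)$, and describe Muirhead's system on the exceptional hyperplanes.
\end{problem}

Our description of the Weyl closure gives a membership test by linear algebra over $\kk$. It does not give generators, which are also asked for in \cite[Section~6.4]{GLS}.

\begin{problem}
Find generators of the $D_m$-ideal $\Ann_{D_m}(\Omega)$.
\end{problem}

\end{document}
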